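\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Fs}{{\mathcal F}}
\newcommand{\Ns}{{\mathcal N}}
\newcommand{\Ws}{{\mathcal W}}
\newcommand{\Ls}{{\mathcal L}}
\newcommand{\Ys}{{\mathcal Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title[Arbitrage points along paths]{The proportion of arbitrage points along the paths of fractional binary markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Cordero, Klein and Perez-Ostafe proved that the proportion of arbitrage points in Sottinen's fractional binary market tends to a number $p_H>0$. For $H$ close enough to $1$, they also showed that asymptotically almost all paths cross such a point. We prove, for every $H\in(1/2,1)$, that almost every path crosses arbitrage points with frequency exactly $p_H$, and we establish the large deviation limits on both sides of $p_H$. In the $N$-period market, larger frequencies have speed $N^{2-2H}$ and smaller ones have speed $N$. In particular, the proportion of arbitrage-free paths is exponentially small for every $H$. Their number is at least of order $2^{N/2}$ below an explicit value $H_*\in(0.86,0.9)$, and is eventually zero above it.
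\end{abstract}
\maketitle

\section{Introduction}
A binary market is free of arbitrage exactly when, at each node of its tree, the riskless return lies strictly between the two possible returns of the stock (see Dzhaparidze \cite{Dzh}). The nodes where this fails are called \textit{arbitrage points}. Counting them measures how far a market is from being arbitrage-free.

The markets considered here were introduced by Sottinen \cite{Sot} as approximations of the fractional Black-Scholes model with Hurst parameter $H\in(1/2,1)$. He showed that they contain arbitrage points. Cordero, Klein and Perez-Ostafe \cite[Theorem 3.3]{CKP} proved that the proportion of arbitrage points at level $n$ converges to a positive number $p_H$. They also found a constant $H_c\in(1/2,1)$ with the following property \cite[Theorem 3.5]{CKP}. For $H>H_c$, almost every path meets infinitely many arbitrage points, and for $H<H_c$, almost every path meets infinitely many other points. Consequently, for $H>H_c$, the proportion of paths meeting an arbitrage point tends to $1$. The later papers \cite{CP1,CP2} treat transaction costs and asymptotic arbitrage, and \cite{CP2} contains a law of large numbers for a quadratic functional of the returns. We know of no later improvement of the counting results of \cite{CKP}.

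An investor sees only one path. We therefore study the number $R_N$ of arbitrage points on a random path of the $N$-period market. First, we show that no remote past can push the asymptotic chance of an arbitrage point below $p_H$ (Proposition \ref{shift}). Next, we prove for every $H$ that $R_N/N\to p_H$ almost surely, and that the large deviation limit exists at every frequency in $(0,1)\setminus\{p_H\}$, with different speeds on the two sides (Theorem \ref{main}). This removes the threshold $H_c$. Finally, we show that arbitrage-free paths are always exponentially rare, and that they disappear abruptly at a value $H_*$ (Theorem \ref{free}).

Several ideas come from elsewhere. Conditioning a functional of a long-memory moving average on the remote past is a classical device, see Ho and Hsing \cite{HH}, and it is used for the present model in \cite{CP2}. For partial sums of moving averages, the effect of memory on the speed of large deviations is described by Ghosh and Samorodnitsky \cite{GS}. For the lower deviations, which are the most delicate part, we use Kaluza's theorem on reciprocal power series \cite{Kal}, a variant of sigma-delta rounding (see \cite{DD}), and the bound of Borwein, Erd\'elyi and K\'os \cite{BEK} on real zeros of polynomials with coefficients in $\{-1,0,1\}$.

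Section \ref{S2} describes the model and Section \ref{S3} states the results. Proposition \ref{shift} is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} treat paths with many and with few arbitrage points, and together prove Theorem \ref{main}. Section \ref{S7} contains the proof of Theorem \ref{free}. Three technical lemmas are deferred to the Appendix.

\section{Fractional binary markets}\label{S2}
Fix $H\in(1/2,1)$, a volatility $\sigma>0$ and a continuous drift $a:[0,1]\to\Rb$. The interest rate is zero. Put $\al:=H-\frac12$, $c_\al:=\al(1+\al)$ and
$$\kappa(t,s):=c_\al\,(t/s)^\al(t-s)^{\al-1}\,1_{\{0<s<t\}}.$$
For $1\le i<n$ and for $n\ge1$, respectively, define
$$j_n(i):=\int_{n-1}^n\int_{i-1}^i\kappa(t,s)\,ds\,dt,\qquad g_n:=\int_{n-1}^n\int_{n-1}^n\kappa(t,s)\,ds\,dt.$$
Let $(\xi_i)_{i\geq1}$ be independent uniform signs, with natural filtration $(\Fs_n)$. By the scaling property \cite[Proposition 4.1]{CKP}, the stock price in the $N$-period fractional binary market satisfies
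$$S_n=\Big(1+\frac{a(n/N)}N+\frac{g_H}{N^H}\big(\Ys_n(\xi)+g_n\xi_n\big)\Big)S_{n-1},\qquad \Ys_n(x):=\sum_{i<n}j_n(i)x_i,$$
where $g_H>0$ depends only on $\sigma$ and $H$. Our coefficients are those of \cite{CKP} divided by $g_H$.

The stationary counterparts of the $j_n(i)$ are
$$b_k:=(k+1)^{1+\al}+(k-1)^{1+\al}-2k^{1+\al}=c_\al E[(k+U)^{\al-1}],\qquad k\ge1,$$
where $U$ is the difference of two independent uniform variables on $[0,1]$. We set $b_0:=0$. Note that $b_k\sim c_\al k^{\al-1}$ and $b_1=2^{1+\al}-2<1$. Writing $x^{\al-1}$ as a Laplace transform gives
\begin{equation}\label{mom}
b_k=\int_0^1y^{k-1}w(y)\,dy,\qquad k\geq1,
\end{equation}
with $w>0$. Hence $(b_k)_{k\ge1}$ is decreasing and log-convex. Throughout, $C$ denotes constants depending only on $H$, and $C_\eta$ may also depend on $\eta$.

\begin{lemma}\label{est}
We have $g_n\downarrow1$, $g_n-1\le C/n$, and
\begin{equation}\label{ej}
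\Big(\frac{n-1}i\Big)^\al b_{n-i}\le j_n(i)\le b_{n-i}\Big(n-\frac12\Big)^\al\int_{i-1}^is^{-\al}ds\le2\Big(\frac ni\Big)^\al b_{n-i}.
\end{equation}
Moreover, $j_n(i)$ is decreasing in $n$ and convex in $i$, and $\sum_{i<n}j_n(i)$ is increasing in $n$.
\end{lemma}
\begin{proof}
The number $g_n$ is the mean of $(t/s)^\al$ under the probability density $c_\al(t-s)^{\al-1}$ on $\{n-1<s<t<n\}$. This gives the claims on $g_n$. The outer inequalities in \eqref{ej} are immediate. The middle one is Chebyshev's inequality for oppositely monotone functions, applied first in $s$ and then in $t$. The kernel $\kappa$ is decreasing in $t$ and convex in $s$ on $\{0<s<t\}$. The last claim follows from
\begin{equation}\label{total}
\sum_{i<n}j_n(i)+g_n=\frac{\pi\al}{\sin\pi\al}\big(n^{1+\al}-(n-1)^{1+\al}\big).
\end{equation}
\end{proof}

Real sequences are extended by zero to indices $n\le0$. We write $\Delta x_n:=x_n-x_{n-1}$ and
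$$(Jx)_n:=\Ys_{n+1}(x),\qquad(Bx)_n:=\sum_{i\le n}b_{n+1-i}x_i,\qquad(Ku)(t):=\int_0^t\kappa(t,s)u(s)\,ds.$$
With $X_n:=x_1+\dots+x_n$, summation by parts gives
\begin{equation}\label{abel}
(Bx)_n=\sum_{k\ge1}(b_k-b_{k+1})(X_n-X_{n-k}),\qquad\Delta(Bx)_n=\sum_{l\ge1}(b_l-b_{l-1})x_{n+1-l}.
\end{equation}

\begin{lemma}\label{loc}
There is a sequence $\omega_n\to0$ such that, for all real sequences $x$:\\
$(1)$ $|\Delta(Jx)_n-\Delta(Bx)_n|\le\omega_n\|x\|_\infty$,\\
$(2)$ $|(Jx)_n-(Bx)_n|\le\omega_n\max_{k\le n}|X_k|$.\\
In addition:\\
$(3)$ Given signs $x_1,\dots,x_{n-1}$, there is a sign $x_n$ with
$$|(Jx)_n|\le\max\{|(Jx)_{n-1}|,\,j_{n+1}(n)\}.$$
\end{lemma}
\begin{proof}
We have
\begin{align*}
\Delta(Jx)_n&=j_{n+1}(n)x_n-\sum_{i<n}\big(j_n(i)-j_{n+1}(i)\big)x_i,\\
(Jx)_n&=j_{n+1}(n)X_n-\sum_{i<n}\big(j_{n+1}(i+1)-j_{n+1}(i)\big)X_i.
\end{align*}
In both sums the coefficient with index $i=n-k$ tends to $b_k-b_{k+1}$, and these limits add up to $b_1$. By Lemma \ref{est}, the absolute values of the coefficients add up to at most $j_{n+1}(n)$ in the first sum and $j_{n+1}(n)+j_{n+1}(1)$ in the second. Both bounds tend to $b_1$. By Scheff\'e's lemma the coefficients converge in $\ell^1$, which proves (1) and (2).

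The first identity also shows that the two possible values of $(Jx)_n$ are $v\pm j_{n+1}(n)$, where $|v-(Jx)_{n-1}|\le j_{n+1}(n)$. Choosing the sign opposite to that of $v$ proves (3).
\end{proof}

\section{Arbitrage points along a path and main results}\label{S3}
A node $x\in\{-1,1\}^{n-1}$ at level $n\le N$ is an arbitrage point of the $N$-period market if and only if
\begin{equation}\label{arb}
|\Ys_n(x)+\delta_n^{(N)}|\ge g_n,\qquad\text{where }\delta_n^{(N)}:=N^{H-1}a(n/N)/g_H.
\end{equation}
Note that $\max_n|\delta_n^{(N)}|\to0$. Let $R_N$ be the number of levels $n\le N$ at which $(\xi_1,\dots,\xi_{n-1})$ is an arbitrage point. Probabilities concerning $R_N$ are thus proportions among the $2^{N-1}$ paths of the tree. Define
$$\Ys:=\sum_{k\ge1}b_k\xi_k,\qquad\psi(x):=P(|\Ys+x|>1),\qquad p_H:=\psi(0).$$
By \cite[Theorem 3.3]{CKP}, $p_H$ is the asymptotic proportion of arbitrage points, and it is positive. The number $\psi(x)$ is the corresponding proportion when the remote past contributes a shift $x$.

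\begin{proposition}\label{shift}
For every $H\in(1/2,1)$, the function $\psi$ is even, Lipschitz, and strictly increasing on $[0,\infty)$. In particular, $p_H=\min\psi<1$.
\end{proposition}

Our main result describes the proportion of arbitrage points along a path.

\begin{theorem}\label{main}
For every $H\in(1/2,1)$,
$$\lim_{N\to\infty}\frac{R_N}N=p_H\quad\text{almost surely}.$$
Moreover, the following statements hold.\\
$(1)$ For every $\theta\in(p_H,1)$,
$$\lim_{N\to\infty}\frac1{N^{2-2H}}\log P(R_N\ge\theta N)=-\Lambda^+(\theta),$$
where
$$\Lambda^+(\theta):=\min\Big\{\frac12\|u\|_2^2:\ u\in L^2(0,1),\ \int_0^1\psi\big((Ku)(t)\big)\,dt\ge\theta\Big\}\in(0,\infty).$$
$(2)$ For every $\theta\in(0,p_H)$, the limit
$$\lim_{N\to\infty}\frac1N\log P(R_N\le\theta N)=:-\Lambda^-(\theta)$$
exists, and $\Lambda^-(\theta)\in(0,\log2]$.\\
The functions $\Lambda^\pm$ are continuous and do not depend on $\sigma$ or on the drift.
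\end{theorem}

Let $\Phi_N:=2^{N-1}P(R_N=0)$ be the number of paths that cross no arbitrage point.

\begin{theorem}\label{free}
For every $H\in(1/2,1)$ there is $c>0$ such that $\Phi_N/2^{N-1}\le e^{-cN}$ for large $N$. The equation $j_2(1)=g_2$ has a unique solution $H_*\in(1/2,1)$. It lies in $(0.86,0.9)$, and for all large $N$:\\
$(1)$ If $H<H_*$, then $\Phi_N\ge c'\,2^{N/2}$, where $c'>0$ depends only on $H$.\\
$(2)$ If $H>H_*$, then $\Phi_N=0$.\\
$(3)$ If $H=H_*$, the conclusion of $(1)$ holds when $a(2/N)\ne0$, and that of $(2)$ holds otherwise.
\end{theorem}

\begin{remark}
The proof of the almost sure limit is unchanged if the inequality in \eqref{arb} is made strict. Taking $a=0$, we see that the levels with $|\Ys_n(\xi)|>g_n$ almost surely have density $p_H\in(0,1)$. Together with Theorem \ref{free}, this gives all the conclusions of \cite[Theorem 3.5]{CKP} for every $H$.
\end{remark}

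\begin{remark}
We do not obtain a closed formula for $\Lambda^-$. At the endpoint $\theta=0$, for $H<H_*$, we show that the limit points of $N^{-1}\log\Phi_N$ lie in $[\frac12\log2,\log2)$, but we do not prove that this sequence converges.
\end{remark}

\section{A unimodality property and the proof of Proposition \ref{shift}}\label{S4}
We remove the first terms of $\Ys$ and show that the rest is unimodal. Define $k_0\ge2$ by
$$b_1+\dots+b_{k_0-1}\le1<b_1+\dots+b_{k_0},$$
and let $T:=\sum_{k\ge k_0}b_k\xi_k$. In this section, unspecified sums and products run over $k\ge k_0$. Put
$$n_k:=\frac1{b_k^2}\sum_{l\ge k}b_l^2,\qquad\rho_k:=\frac{b_{k-1}}{b_k},\qquad d_k:=\frac{b_k^2}{b_{k-1}-b_k}.$$
By Lemma \ref{num}, the sequence $(d_k)$ is nondecreasing and
\begin{equation}\label{sums}
\sum n_k^{-2}\le\frac1{18},\qquad\sum(1+\rho_k+\rho_k^2)\,n_k^{-2}\le\frac14.
\end{equation}
For $\lambda\ge0$, set
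$$\tau_k:=\tanh(\lambda b_k),\quad q_k:=1-\tau_k^2,\quad v^2:=\sum q_kb_k^2,\quad G(t):=\sum q_k\sin^2(b_kt).$$

\begin{lemma}\label{tilt}
We have $\sum q_kb_k^4\le v^4/18$, and $G(t)\ge\sqrt8\,vt-8/3$ for $t\ge0$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the nonincreasing function equal to $d_l$ on $(b_l,b_{l-1}]$. Fix $k\geq k_0$ and put $u=\lambda b_k$. Chebyshev's integral inequality gives
$$\sum_{l>k}q_lb_l^2\ge\int_0^{b_k}\varphi(s)\sech^2(\lambda s)\,ds\ge(n_k-1)\,b_k^2\,\frac{\tanh u}u.$$
Since $n_k\ge4$, $\sech u\ge1-u^2/2$ and $(\sinh u)/u\ge1+u^2/6$, we get
$$v^2\ge b_k^2\sech u\,\Big(\sech u+(n_k-1)\frac{\sinh u}u\Big)\ge n_kb_k^2\sech u.$$
Thus $q_kb_k^4\le v^4n_k^{-2}$, and the first claim follows from \eqref{sums}.

Let $W$ have density $q_kd_k/v^2$ on $(b_k,b_{k-1}]$, $k\ge k_0$. This density is nonincreasing. Hence $W$ has the law of $U'V$, with $U'$ uniform on $[0,1]$ and $V>0$ independent of $U'$ (Khintchine's representation). By \eqref{sums},
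$$E[V^2]=3E[W^2]=v^{-2}\sum q_kb_k^4(1+\rho_k+\rho_k^2)\le v^2/4.$$
The function $h(s):=(\sin s/s)^2\,1_{\{s\le\pi\}}$ is nonincreasing on $(0,\infty)$, and
$$\int_0^sh\ \ge\ \int_0^s(1+r^2/2)^{-3/2}dr=\frac s{\sqrt{1+s^2/2}}.$$
Indeed, by the product formula for the sine, $\log\big(h(s)(1+s^2/2)^{3/2}\big)$ is concave in $s^2$, and it vanishes at $0$. So the difference of the two integrals first increases and then decreases to $\int_0^\pi h-\sqrt2$. This is positive, since $\int_0^\pi h=\mathrm{Si}(2\pi)>1.418$.

With $z=vt/\sqrt8$, Jensen's inequality now yields
$$G(t)\ge v^2t^2E[h(Wt)]\ge v^2t^2E\big[(1+V^2t^2/2)^{-1/2}\big]\ge\frac{8z^2}{\sqrt{1+z^2}}.$$
Finally, $z-z^2/\sqrt{1+z^2}=(z+z^{-1}+\sqrt{1+z^2})^{-1}\le1/3$.
\end{proof}

\begin{proposition}\label{uni}
The variable $T$ has a smooth bounded density $f$, and $f'<0$ on $(0,\infty)$.
\end{proposition}
\begin{proof}
Tilt the law of $T$ by $e^{\lambda T}$. The signs remain independent, with means $\tau_k$, and $T$ has mean $x:=\sum b_k\tau_k$. As $\lambda$ runs through $(0,\infty)$, so does $x$. Under the tilted law, $T-x$ has characteristic function
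$$\chi(t)=\prod\chi_k(b_kt),\qquad\chi_k(s):=e^{-i\tau_ks}(\cos s+i\tau_k\sin s).$$
Since $|\chi_k(s)|^2=1-q_k\sin^2s$, Lemma \ref{tilt} gives, for $t\geq 0$,
$$|\chi(t)|\le e^{-G(t)/2}\le e^{4/3-\sqrt2vt}.$$
The case $\lambda=0$ shows that $f$ exists and is smooth and bounded.

Let $\lambda>0$, and let $f_\lambda(y)=e^{\lambda y}f(y)/E[e^{\lambda T}]$ be the tilted density. Use $\operatorname{Re}\chi(t)\ge1-v^2t^2/2$ for $vt\le\sqrt2$, and the last bound for larger $t$. This gives
$$\pi f_\lambda(x)=\int_0^\infty\operatorname{Re}\chi(t)\,dt\ge\frac{4/3-e^{-2/3}}{\sqrt2\,v}>\frac{0.8}{\sqrt2\,v}.$$
On the other hand, $(\operatorname{Im}\chi_k)'(s)=q_k\sin s\,\sin(\tau_ks)$, so $|\operatorname{Im}\chi_k(s)|\le q_k\lambda b_ks^3/3$. Since $|\sin|$ is subadditive,
$$|\operatorname{Im}\chi(t)|\le\sum_k|\operatorname{Im}\chi_k(b_kt)|\prod_{l\ne k}|\chi_l(b_lt)|\le\frac{\lambda v^4t^3}{54}\,e^{(1-G(t))/2}.$$
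Therefore
$$\pi f_\lambda'(x)=\int_0^\infty t\operatorname{Im}\chi(t)\,dt\le\frac{\lambda e^{11/6}}{54\,v}\int_0^\infty y^4e^{-\sqrt2y}dy=\frac{\lambda e^{11/6}}{9\sqrt2\,v}<\frac{0.7\,\lambda}{\sqrt2\,v}.$$
Hence $f_\lambda'(x)<\lambda f_\lambda(x)$, which means that $f'(x)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
By symmetry, $\psi(x)=P(\Ys>1-x)+P(\Ys>1+x)$. The variable $Z:=1-\sum_{k<k_0}b_k\xi_k$ is nonnegative, not identically zero, and independent of $T$. Thus
$$\psi'(x)=E[f(Z-x)-f(Z+x)].$$
This is bounded. It is positive for $x>0$, because $f$ is even and strictly decreasing on $[0,\infty)$.
\end{proof}

\section{On paths with many arbitrage points and the almost sure limit}\label{S5}
We first average out the recent past. For $L\ge1$, let $Z_n^L:=\sum_{i<n-L}j_n(i)\xi_i$.

\begin{lemma}\label{red}
For every $\eta>0$ and every sufficiently large $L$, there is $c>0$ such that, for large $N$,
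$$P\Big(\Big|R_N-\sum_{n\le N}\psi(Z_n^L)\Big|>\eta N\Big)\le e^{-cN}.$$
\end{lemma}
\begin{proof}
Let $A_n\in\Fs_{n-1}$ be the event that the path has an arbitrage point at level $n$. The sums $\sum_{k\le L}j_n(n-k)\xi_k$ tend to $\Ys$ in $L^2$ as $n\to\infty$ and then $L\to\infty$. Also $\Ys$ has a bounded density, $g_n\to1$ and $\max_n|\delta_n^{(N)}|\to0$. Hence, for large $L$ and $n_0(L)\le n\le N$,
$$|P(A_n\mid\Fs_{n-L-1})-\psi(Z_n^L)|\le\eta/3.$$
Along each residue class modulo $L$, the variables $1_{A_n}-P(A_n\mid\Fs_{n-L-1})$ are martingale differences bounded by $1$. Azuma's inequality, applied to each class, concludes the proof.
\end{proof}

Since $\psi\ge p_H$ by Proposition \ref{shift}, we obtain
\begin{equation}\label{low}
\limsup_{N\to\infty}\frac1N\log P(R_N\le\theta N)<0\qquad\text{for every }\theta<p_H.
\end{equation}

Write $\Psi(u):=\int_0^1\psi((Ku)(t))\,dt$. Given an integer $D$, let $u_N$ be the step function whose value on $(\frac{d-1}D,\frac dD]$ is $DN^{\al-1}\sum\xi_i$, the sum being over all $i$ with $i/N$ in that interval.

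\begin{lemma}\label{app}
The operator $K$ is compact on $L^2(0,1)$. Given $\eta,A>0$, there are $D$ and a kernel $\tilde\kappa$, constant on the squares of the $D\times D$ grid, such that the associated operator $\tilde K$ and functional $\tilde\Psi$ satisfy:\\
$(1)$ $|\tilde\Psi(u)-\Psi(u)|\le\eta$ whenever $\frac12\|u\|_2^2\le A$,\\
$(2)$ $P(|R_N/N-\tilde\Psi(u_N)|>\eta)\le\exp(-AN^{1-2\al})$ for large $N$.
\end{lemma}
\begin{proof}
We have $\kappa(t,s)\le C(t-s)^{\al-1}+Ct^{2\al-1}s^{-\al}1_{\{s<t/2\}}$. Restrict this bound to $0<t-s<\ep$. The first term then has operator norm at most $C\ep^\al$ by Young's inequality. The second is supported in $t<2\ep$ and has Hilbert--Schmidt norm at most $C\ep^\al$. The remaining kernel $\kappa1_{\{t-s\ge\ep\}}$ is square integrable, and we choose $\tilde\kappa$ within $\ep^\al$ of it in $L^2$. Then $\|K-\tilde K\|\le C\ep^\al$. This proves compactness, and also (1) for small $\ep$.

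Consider the $N\times N$ matrix
$$\Gamma(n,i):=j_n(i)1_{\{i<n-L\}}-N^{\al-1}\tilde\kappa(n/N,i/N).$$
By homogeneity, $N^{1-\al}j_n(i)$ is the average of $\kappa$ over a square of side $1/N$. So the matrix $j_n(i)1_{\{n-i>\ep N\}}-N^{\al-1}\tilde\kappa(n/N,i/N)$ has Hilbert--Schmidt norm at most $(\ep^\al+o(1))N^\al$. For $L<n-i\le\ep N$, \eqref{ej} gives
$$j_n(i)\le Cb_{n-i}+Cn^{2\al-1}i^{-\al}1_{\{n\le2\ep N\}}.$$
Estimating these two terms as above, we find, for large $N$,
$$\|\Gamma\|\le C(\ep N)^\al,\qquad\|\Gamma\|_{HS}^2\le CL^{2\al-1}N.$$
Take $\mu:=(2C(\ep N)^\al)^{-2}$, and let $\zeta$ be a standard Gaussian vector independent of $\xi$. Since $\cosh x\le e^{x^2/2}$,
$$E\big[e^{\mu|\Gamma\xi|^2}\big]=E\big[e^{\sqrt{2\mu}\langle\zeta,\Gamma\xi\rangle}\big]\le\det(\mathrm{Id}-2\mu\Gamma\Gamma^\top)^{-1/2}\le e^{2\mu\|\Gamma\|_{HS}^2}.$$
Given $\eta'>0$, it follows for large $L$ that
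$$P(|\Gamma\xi|^2>\eta'N)\le e^{-\mu\eta'N/2}=\exp\big(-\eta'\ep^{-2\al}N^{1-2\al}/(8C^2)\big).$$
Now $(\Gamma\xi)_n=Z_n^L-(\tilde Ku_N)(n/N)$, and $\psi$ is bounded and Lipschitz. Hence
$$\Big|\frac1N\sum_{n\le N}\psi(Z_n^L)-\tilde\Psi(u_N)\Big|\le\frac{C|\Gamma\xi|}{\sqrt N}+\frac{2D}N.$$
Choose $\eta'$ small, then $\ep$ small and $L$ large. Then (2) follows from Lemma \ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: part $(1)$ and the almost sure limit]
Since $K$ is compact, $\Psi$ is weakly continuous on bounded sets. We have $\Psi(0)=p_H$, and $\Psi(u)\to1$ along large constant functions. So the minimum defining $\Lambda^+$ is attained, is positive and finite, and is left-continuous in $\theta$. If $u$ is a minimizer, Proposition \ref{shift} gives $\Psi(ru)>\Psi(u)$ for $r>1$. Thus $\Lambda^+$ is also right-continuous.

The moderate deviation theorem \cite[Theorem 3.7.1]{DZ} says that, for $\sqrt n\ll r_n\ll n$, the variables $(\xi_1+\dots+\xi_n)/r_n$ satisfy the large deviation principle with speed $r_n^2/n$ and rate $x^2/2$. Hence $u_N$ satisfies it in the $D$-dimensional space of step functions, with speed $N^{1-2\al}=N^{2-2H}$ and rate $\frac12\|u\|_2^2$.

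Take $\eta$ small and $A>\Lambda^+(\theta+3\eta)$, and use Lemma \ref{app}. On the closed set $\{\tilde\Psi\ge\theta-\eta\}$ the rate is at least $\Lambda^+(\theta-2\eta)$. Averaging a minimizer for $\theta+3\eta$ over the grid does not change $\tilde\Psi$ and does not increase the norm. So the open set $\{\tilde\Psi>\theta+\eta\}$ contains a step function of rate at most $\Lambda^+(\theta+3\eta)$. Therefore all limit points of $-N^{2H-2}\log P(R_N\ge\theta N)$ lie between $\Lambda^+(\theta-2\eta)$ and $\Lambda^+(\theta+3\eta)$. Letting $\eta\to0$ proves (1).

The almost sure limit follows from (1), \eqref{low} and the Borel--Cantelli lemma.
\end{proof}

\section{On paths with few arbitrage points and the end of the proof of Theorem \ref{main}}\label{S6}
Let $\Ns_N(\theta,\lambda)$ be the number of $x\in\{-1,1\}^N$ such that $|(Jx)_n|>\lambda$ for at most $\theta N$ indices $n\le N$. For $\theta>0$, put
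\begin{align*}
\Sigma^+(\theta)&:=\inf_{\lambda>1}\limsup_{N\to\infty}\frac1N\log\Ns_N(\theta,\lambda),\\
\Sigma^-(\theta)&:=\sup_{\lambda<1}\liminf_{N\to\infty}\frac1N\log\Ns_N(\theta,\lambda).
\end{align*}
Both functions are nondecreasing. By Lemma \ref{loc}(2), the alternating sequence satisfies $|(Jx)_n|\le b_1+o(1)$. Hence $0\le\Sigma^-\le\Sigma^+\le\log2$.

\begin{lemma}\label{cont}
The function $\Sigma^+$ is locally Lipschitz on $(0,1)$.
\end{lemma}
\begin{proof}
Let $\gamma\in(0,1)$, $\theta':=\theta-\gamma\theta(1-\theta)/2$ and $\lambda>1$. Take $M$ large and $x$ counted by $\Ns_M(\theta,\lambda)$. If $|(Jx)_n|>\lambda$ for all $n>(1-\gamma)M$, truncate $x$ at length $\lfloor(1-\gamma)M\rfloor$. Otherwise, keep $x$ up to an index $n>(1-\gamma)M$ with $|(Jx)_n|\le\lambda$. By Lemma \ref{loc}(3), it can be continued to length $\lfloor(1+\gamma)M\rfloor$ without $|Jx|$ exceeding $\lambda$ again.

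In both cases the fraction of indices exceeding $\lambda$ is now at most $\theta'$, and at most $2^{\gamma M+1}$ sequences have the same image. Thus $\Sigma^+(\theta)\le\Sigma^+(\theta')+2\gamma\log2$.
\end{proof}

We want to show that $\Sigma^-=\Sigma^+$. There are two obstacles. Paths cannot simply be concatenated, since a piece of length $M$ can shift later values by order $M^\al$. In addition, many paths might spend a positive fraction of their time very close to $\pm1$.

\subsection{On the operator $B$}
Kaluza's theorem \cite{Kal} states that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant one. Hence $\sum_{k\ge0}b_{k+1}y^k=b_1/(1-\sum_{k\ge1}\pi_ky^k)$ with $\pi_k\ge0$, and $\sum\pi_k=1$ because $\sum b_k=\infty$. In other words,
\begin{equation}\label{ar}
z=Bx\quad\Longleftrightarrow\quad b_1x_n=\sum_{k\ge1}\pi_k(z_n-z_{n-k})\ \text{ for all }n.
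\end{equation}
Taking $y=e^{-1/L}$, we also obtain, for $L>0$,
\begin{equation}\label{tail}
\sum_{k\ge1}\pi_k\min\{1,k/L\}\le2\sum_{k\geq1}\pi_k(1-e^{-k/L})\le CL^{-\al}.
\end{equation}

\begin{lemma}\label{corr}
Let $e\in\Rb^N$ vanish for $n\le\eta N$. There is $u\in\Rb^N$ with
$$\|u\|_\infty\le C_\eta\|e\|_\infty^{1-\al}\|\Delta e\|_\infty^\al,\qquad\|Ju-e\|_\infty\le C_\eta N^{\al-1}\|u\|_\infty.$$
\end{lemma}
\begin{proof}
Assume $e\neq0$. Put $e'_n:=(N/n)^\al e_n$ and $u_n:=(n/N)^\al(B^{-1}e')_n$. Since $\|e\|_\infty\le N\|\Delta e\|_\infty$, we have $\|e'\|_\infty\le C_\eta\|e\|_\infty$ and $\|\Delta e'\|_\infty\le C_\eta\|\Delta e\|_\infty$. The first bound follows from \eqref{ar} and \eqref{tail} with $L=\|e\|_\infty/\|\Delta e\|_\infty$. Next, $u_i=0$ for $i\le\eta N$, and $e_n=\sum_{i\le n}(n/i)^\al b_{n+1-i}u_i$. By \eqref{ej}, $j_{n+1}(i)=(n/i)^\al b_{n+1-i}(1+O(1/i))$. This gives the second bound.
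\end{proof}

\begin{lemma}\label{greedy}
For $\mu\in[-1,1]$ and $\ell\ge1$ there is $v\in\{-1,1\}^\ell$ such that, for all $n\le\ell$,
$$|(B(v-\mu))_n|\le b_1,\qquad\Big|\sum_{i\le n}(v_i-\mu)\Big|\le C\ell^{1-\al}.$$
\end{lemma}
\begin{proof}
With $z=B(v-\mu)$, \eqref{ar} reads $z_n=b_1v_n+y_n$, where $y_n=\sum_k\pi_kz_{n-k}-b_1\mu$. Inductively $|y_n|\le2b_1$, and the sign $v_n$ opposite to that of $y_n$ gives $|z_n|\le b_1$. Summing \eqref{ar} bounds the partial sums by $\sum_k\pi_k\min\{k,\ell\}$, and \eqref{tail} applies.
\end{proof}

\begin{lemma}\label{zeros}
Let $d\in\{-1,0,1\}^M$ be nonzero. Then $\sum_{i\le M}b_{n+1-i}d_i=0$ for at most $C\sqrt M$ integers $n>M$.
\end{lemma}
\begin{proof}
By \eqref{mom}, the sum equals $\int_0^1y^{n-M}q(y)w(y)\,dy$, where $q(y):=\sum_id_iy^{M-i}$. By \cite{BEK}, a polynomial of degree at most $M$ whose coefficients have modulus at most $1$, and whose constant and leading coefficients have modulus $1$, has at most $C\sqrt M$ real zeros. So $q$ has $r\le C\sqrt M$ sign changes in $(0,1)$.

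Suppose that $r+1$ of the integrals vanish. Take a nonzero combination $\tilde q$ of the corresponding $r+1$ monomials which vanishes at the sign changes of $q$. By Descartes' rule these zeros are simple, and $\tilde q$ has no other positive zero. Then $q\tilde q$ has constant sign on $(0,1)$, although $\int_0^1q\tilde qw=0$. This is impossible.
\end{proof}

\subsection{Stretching a family of paths}
Divide $\{1,\dots,M\}$ into consecutive blocks of length $\ell$. For $x\in\{-1,1\}^M$, let $m$ be the sequence equal on each block $I$ to the average $m_I$ of $x$ over $I$. Given an integer $Q$, call $I$ \textit{flat} if it is preceded by at least $Q$ blocks and
$$\Big|\sum_{i\in I'}(x_i-m_I)\Big|\le\ell/Q$$
for every interval $I'$ contained in the union of $I$ and the $Q$ blocks before it.

\begin{proposition}\label{stretch}
If $0<\theta<\theta'$, then $\Sigma^-(\theta')\ge\Sigma^+(\theta)$.
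\end{proposition}
\begin{proof}
We interleave the blocks of many paths with the same block averages. This rescales the slowly varying part of $Jx$ and keeps its local structure. The resulting errors are then corrected by changing few signs.

\smallskip
\textit{Step 1: parameters.} Let $D$ be a large integer and $\eta:=1/D$. To each $\ep\in(0,1-b_1]$ we attach, in this order:
\begin{itemize}
\item the number $\delta$ given by Lemma \ref{round} for $\eta$ and $\ep/3$;
\item an integer $Q$, large in terms of $\eta$ and $\delta$;
\item an integer $\ell_0\ge Q$, large in terms of $\eta$, $\delta$ and $Q$;
\item the finite set $\Ls\subset[\ell_0,\infty)$ given by Lemma \ref{flat};
\item a number $\ep'\in(0,\ep)$ such that every nonzero sum $\sum_{k\le D\ell}b_kd_k$, with $\ell\in\Ls$ and $d_k\in\{-1,0,1\}$, has modulus larger than $2\ep'$.
\end{itemize}
Set $\ep_0:=1-b_1$ and $\ep_{i+1}:=\ep_i'$ for $0\le i<D$.

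There are arbitrarily large $M$ with $\Ns_M(\theta+\eta,1+\ep_D)\ge e^{(\Sigma^+(\theta)-\eta)M}$. By deleting a bounded number of final signs, we may require $M$ to be a multiple of any fixed integer. Fix such an $M$, sufficiently large and divisible in terms of all the parameters above.

For each sequence $x$ counted here, choose $i<D$ such that $|(Jx)_n|\in(1-\ep_i,1-\ep_{i+1}]$ for at most $\eta M$ times $n$. Put $\ep:=\ep_i$. Then choose $\ell\in\Ls$ such that the non-flat blocks cover at most $\eta M$ times.

Call a time $n$ \textit{safe} if $|(Jx)_n|\le1-\ep$, and \textit{marginal} if $\big||(Jx)_n|-1\big|\le\ep'$. All but $(\theta+2\eta)M$ times are safe or marginal. Call a block \textit{active} if it is flat, lies in $(\eta M,M]$, and contains a safe or marginal time. Call an active block \textit{marginal} if it contains at least $\eta\ell$ marginal times.

Given $i$ and $\ell$, there are at most $(3\ell+3)^{M/\ell}\le e^{\eta M/2}$ possibilities for $m$ and for the sets of active and marginal blocks. So there is a family $\Ws$ of at least $e^{(\Sigma^+(\theta)-2\eta)M}$ sequences which share all these data.

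\smallskip
\textit{Step 2: marginal blocks carry little information.} Form consecutive groups of $D$ blocks. In each group containing a marginal block, consider the last such block. For each of its times $n$, record $x_n$, whether $n$ is marginal, and if so the sign of $(Jx)_n$. There are at most $6^{\eta M}$ possible records.

Suppose that distinct $x,x'\in\Ws$ have the same record and agree outside the marginal blocks. Put $d:=(x-x')/2$. Consider the first group on which $d\ne0$, and its last marginal block $I$. Within this group, $d$ is supported strictly before $I$. At the marginal times $n\in I$ we have $|(Jd)_n|\le\ep'$. Since $M$ is large, Lemma \ref{loc}(2) gives $|(Bd)_n|\le2\ep'$. By the choice of $\ep'$, this forces $(Bd)_n=0$. Lemma \ref{zeros} then yields $\eta\ell\le C\sqrt{D\ell}$, which is false for $\ell\ge\ell_0$.

After thinning $\Ws$, we may therefore assume that its elements are pairwise distinct outside the marginal blocks, and that
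\begin{equation}\label{size}
|\Ws|\ge e^{(\Sigma^+(\theta)-4\eta)M}.
\end{equation}

\smallskip
\textit{Step 3: bounds on active blocks.} Put $A:=(\ell/Q)^\al\ge1$. Suppose that $\|y\|_\infty\le2$, and that the partial sums of $y$ are bounded by $2\ell$ everywhere and by $2\ell/Q$ on $[n-Q\ell,n]$. Then \eqref{abel} and $\al<1/2$ give
\begin{equation}\label{small}
|(By)_n|\le\sum_{k\ge1}(b_k-b_{k+1})\min\{2k,4\ell/Q\}+4\ell\,b_{Q\ell}\le CA.
\end{equation}
This applies to $y=x-m$ on any active block $I$. Moreover, $|m-m_I|\le1/Q$ on the $Q$ blocks before $I$. As $\sum_{l\geq1}(b_l-b_{l-1})=0$, we get $|\Delta(Bm)_n|\le b_k/Q+2b_{Q\ell}$ at the $k$-th time $n$ of $I$. So $Bm$, and hence $Bx$, oscillates by at most $CA$ on $I$. Since $|Jx|\le2$ somewhere in $I$ and $M$ is large, Lemma \ref{loc} shows that
\begin{equation}\label{act}
|Jx|\le CA\quad\text{and}\quad|Jm|\le CA\qquad\text{on active blocks}.
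\end{equation}

For $x\in\Ws$, define $\hat x$ by replacing $x$ on each marginal block $I$ with the word $v$ of Lemma \ref{greedy} for $\mu=m_I$. Let $f$ be $\hat x$ minus its block averages. Define a target $z$ by $z:=B(v-m_I)$ on marginal blocks, indexed from the start of the block, and by $z:=Jx$ on the other active blocks. These sequences have the following properties.
\begin{enumerate}
\item[(a)] We have $\|\hat x-m-f\|_\infty\le C\ell^{-\al}$. The sequence $f$ sums to zero on each block, and its partial sums in active blocks are bounded by $\ell/Q$.
\item[(b)] We have $|z|\le CA$, and $|z_n|\le1-\ep$ for at least $(1-\theta-5\eta)M$ times $n$.
\item[(c)] At the $k$-th time $n$ of an active block, with $k\ge2$,
$$\Big|\Delta z_n-\sum_{l=1}^k(b_l-b_{l-1})f_{n+1-l}\Big|\le Ck^{\al-1}.$$
\end{enumerate}
Property (a) follows from flatness and Lemma \ref{greedy}. For (b), use \eqref{act} and $b_1\le1-\ep$. Among the safe or marginal times, we lose at most $\eta M$ in non-flat blocks, $\eta M$ at the beginning, and $\eta M$ marginal times in the active blocks that are not marginal. Property (c) follows from \eqref{abel} and Lemma \ref{loc}(1). Indeed, dropping the terms $l>k$, or subtracting a bounded constant from the last $k$ entries, costs $O(b_k)$.

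\smallskip
\textit{Step 4: interleaving.} Let $r$ be a large integer and $N:=rM$. Choose $x^1,\dots,x^r\in\Ws$. Form $x^*\in\{-1,1\}^N$ by listing the first blocks of $\hat x^1,\dots,\hat x^r$, then their second blocks, and so on. Define $m^*$, $f^*$ and $z^*$ in the same way. Each original block becomes a \textit{long block} made of $r$ \textit{short blocks}. Below, $o(1)$ refers to $r\to\infty$ and is uniform in the choice of $x^1,\dots,x^r$.

By Lemma \ref{loc}(2), $Jf^*=Bf^*+o(1)$ on active long blocks. Call a short block \textit{usable} if it lies in an active long block and is not among its first $Q$ short blocks. At the $k$-th time of a usable block, $k\geq2$, properties (a)--(c), \eqref{abel} and \eqref{small} give
\begin{equation}\label{short}
|z^*-Bf^*|\le CA,\qquad|\Delta(z^*-Bf^*)|\le Ck^{\al-1}.
\end{equation}

To treat $m^*$, regard $m$ as the step function $s\mapsto m_{\lceil s\rceil}$ and put $F:=Km$. The homogeneity of $\kappa$ gives
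\begin{equation}\label{scal}
(Jm^*)_n+g_{n+1}m^*_{n+1}=r^\al\int_n^{n+1}F(t/r)\,dt.
\end{equation}
On a block $I=(t_0,t_0+\ell]$ we have
$$F(t)=\frac{\pi c_\al}{\sin\pi\al}\,m_It^\al+\int_0^{t_0}\kappa(t,s)(m(s)-m_I)\,ds.$$
As $|\partial_t\kappa|\le\kappa/(t-s)$, it follows that $|F'(t)|\le C(t-t_0)^{\al-1}$. Combining this with \eqref{act} and the case $r=1$ of \eqref{scal}, we get $|F|\le CA$ on active blocks. Now use \eqref{scal} for large $r$, together with $g_n-1\leq C/n$. At relative positions in $[\eta/2,1-\eta/2]$ of an active long block, we obtain
\begin{equation}\label{long}
|Jm^*|\le Cr^\al A,\qquad|\Delta Jm^*|\le C_\eta(r\ell)^{\al-1}.
\end{equation}

\smallskip
\textit{Step 5: correction and rounding.} Let $\chi:[0,1]\to[0,1]$ be $\eta^{-1}$-Lipschitz, zero outside $(\eta,1-\eta)$, and one on $[2\eta,1-2\eta]$. On active long blocks, let $\chi^{(1)}_n$ be the value of $\chi$ at the relative position of $n$ in its long block. On usable short blocks, define $\chi^{(2)}_n$ likewise from the position in the short block. Both are zero elsewhere. Set
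$$e^{(1)}:=-\chi^{(1)}Jm^*,\qquad e^{(2)}:=\chi^{(2)}(z^*-Bf^*).$$
By \eqref{long},
$$\|e^{(1)}\|_\infty\le C(r\ell/Q)^\al,\qquad\|\Delta e^{(1)}\|_\infty\le C_\eta(r\ell)^{\al-1}.$$
By \eqref{short}, the same bounds with $r=1$ hold for $e^{(2)}$. Lemma \ref{corr} provides $u^{(1)}$ and $u^{(2)}$ with
$$\|u^{(\nu)}\|_\infty\le C_\eta Q^{-\al(1-\al)},\qquad Ju^{(\nu)}=e^{(\nu)}+o(1),\qquad\nu=1,2.$$
Put $y:=m^*+f^*+u^{(1)}+u^{(2)}$. By (a) and the choice of $Q$ and $\ell_0$, we have $\|y-x^*\|_\infty\le\delta/2$. Moreover, $Jy=z^*+o(1)$ wherever $\chi^{(1)}=\chi^{(2)}=1$. This condition excludes at most $9\eta N$ times of the active long blocks.

Apply Lemma \ref{round} to $x^*$ and $y/(1+\delta/2)$. We obtain $\tilde x\in\{-1,1\}^N$ which differs from $x^*$ in at most $\eta N$ places. By (b), $|(J\tilde x)_n|\le1-\ep/3$ for all but $(\theta+15\eta)N$ times.

The $|\Ws|^r$ sequences $x^*$ are distinct. Each $\tilde x$ arises from at most $e^{\beta(\eta)N}$ of them, where $\beta(\eta):=-\eta\log\eta-(1-\eta)\log(1-\eta)$. Lengths that are not multiples of $M$ are handled by appending arbitrary signs. By \eqref{size},
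$$\Sigma^-(\theta+16\eta)\ge\Sigma^+(\theta)-4\eta-\beta(\eta).$$
Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: part $(2)$]
Lemma \ref{cont} and Proposition \ref{stretch} show that $\Sigma^-=\Sigma^+$ on $(0,1)$, and that this function is continuous. Let $\theta_1<\theta<\theta_2$ and $\lambda_1<1<\lambda_2$. Since $g_n\to1$ and $\max_n|\delta_n^{(N)}|\to0$, we have for large $N$
$$\Ns_{N-1}(\theta_1,\lambda_1)\le2^{N-1}P(R_N\le\theta N)\le\Ns_{N-1}(\theta_2,\lambda_2).$$
Thus the limit exists, with $\Lambda^-=\log2-\Sigma^+$. It is positive by \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{free}}\label{S7}
For large $N$, the existence of arbitrage-free paths turns out to be decided at level $2$.

\begin{lemma}\label{hstar}
There is $\al_*\in(0.36,0.4)$ such that $j_2(1)-g_2$ has the sign of $\al-\al_*$.
\end{lemma}
\begin{proof}
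The substitution $y=t(t-s)/s$ gives
$$j_2(1)-g_2=c_\al\int_0^\infty y^{\al-1}W(y)\,dy,\qquad W(y):=\int_1^2\sgn(y-t^2+t)\,\frac t{t+y}\,dt.$$
We have $W(0)=-1$, and $W>0$ on $[2,\infty)$. For $y=\tau^2-\tau$ with $\tau\in(1,2)$, the inequality $t/(t+y)^2\le1/(4y)$ gives
$$W'(y)\ge\frac2{\tau(2\tau-1)}-\frac1{4\tau}>0.$$
So $W$ changes sign once, at some $y_0$. Therefore $\al\mapsto\int_0^\infty(y/y_0)^\al W(y)\,dy/y$ is continuous and strictly increasing.

It remains to locate its zero. Since $(t/s)^\al\le1+\al(t-s)$ for $t\geq s\ge1$, we have $1\le g_2\le1+\al^2/(2+\al)$. By \eqref{total}, $j_2(1)+g_2<1.96<2g_2$ at $\al=0.36$, and $j_2(1)+g_2>2.16>2g_2$ at $\al=0.4$.
\end{proof}

Call a sequence of signs \textit{paired} if $x_{2i}=-x_{2i-1}$ for all $i$.

\begin{lemma}\label{pairs}
Let $\al\le0.4$ and let $x$ be paired. Then $|\Ys_n(x)|\le0.97$ for all odd $n\ge3$, and for all even $n\ge n_0$, where $n_0$ depends only on $H$. For every even $n\ge4$ and any given $x_1,\dots,x_{n-2}$, this bound holds for at least one choice of $x_{n-1}$.
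\end{lemma}
\begin{proof}
The middle bound in \eqref{ej} increases with $\al$. So do $b_1$ and $b_1-b_2/2=2^{2+\al}-3^{1+\al}/2-5/2$. Evaluating at $\al=0.4$, and recalling that $j_n(1)$ decreases in $n$, we get $b_1<0.64$, $b_1-b_2/2<0.46$, and
$$j_n(n-1)<0.93,\quad j_n(1)<0.91\quad(n\ge3),\qquad j_n(1)<0.68\quad(n\ge7).$$
For fixed $t$, the function $y\mapsto((1-y/t)^{-\al}-1)y^{\al-1}$ is increasing on $(0,t)$, as its series expansion shows. Hence $j_n(n-k)-b_k$ increases with $k$, and so
$$j_n(n-1)-j_n(n-k)\le b_1-b_k.$$
Since $(t-s)^{\al-1}$ increases with $s$, we also have $j_n(2)\ge(2^{1-\al}-1)j_n(1)\ge j_n(1)/2$.

Fix $n\ge3$ and put $d_i:=j_n(i)-j_n(i+1)$ for $1\le i\le n-2$. By convexity this sequence is nonincreasing. Its positive and negative parts therefore satisfy
$$\sum_id_i^+\le j_n(1),\qquad d_1^+\le\tfrac12j_n(1),\qquad\sum_id_i^-\le b_1,\qquad d_{n-2}^-\le b_1-b_2.$$
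Comparing each term of odd index with a neighbour, we obtain
$$\sum_{i\text{ odd}}d_i^+\le\frac34\,j_n(1),\qquad\sum_{i\text{ odd}}d_i^-\le\begin{cases}b_1-b_2/2,&n\text{ odd},\\ b_1/2,&n\text{ even}.\end{cases}$$
Let $V_n:=\sum_{i\text{ odd}}|d_i|$.

For odd $n$ we have $|\Ys_n(x)|\le V_n$. If $n\ge7$, then $V_n\le0.51+0.46$. If $n=3$, then $V_3\le\max\{j_3(1),j_3(2)\}<0.93$. If $n=5$, then $V_5\le j_5(1)$ when $d_3\ge0$, and $V_5\le j_5(1)/2+0.46$ otherwise. In all cases $V_n\le0.97$.

For even $n$ we have $\Ys_n(x)=v+j_n(n-1)x_{n-1}$, where $v$ depends only on $x_1,\dots,x_{n-2}$ and $|v|\le\frac34j_n(1)+\frac12b_1$. Hence $|\Ys_n(x)|\le\frac32b_1+o(1)$, and $\frac32b_1<0.96$. Finally, since $j_n(n-1)\ge b_1$, choosing $x_{n-1}$ with sign opposite to $v$ gives $|\Ys_n(x)|\le\max\{j_n(n-1),\frac34j_n(1)\}<0.93$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The exponential upper bound follows from \eqref{low}. Put $H_*:=\al_*+1/2$. The two nodes at level $2$ have $\Ys_2=\pm j_2(1)$. By Lemma \ref{hstar} and \eqref{arb}, both are arbitrage points if $H>H_*$ and $N$ is large, or if $H=H_*$ and $a(2/N)=0$. In these cases $\Phi_N=0$.

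In the other cases $\al<0.4$, and for large $N$ some node $x_1$ at level $2$ is not an arbitrage point. Take $N$ so large that also $\max_n|\delta_n^{(N)}|<0.03$. Extend $x_1$ to a paired sequence, choosing $x_{n-1}$ as in Lemma \ref{pairs} for even $n$ with $4\le n<n_0$, and freely for larger even $n$. Since $g_n\ge1$, none of the resulting paths crosses an arbitrage point. There are at least $2^{(N-n_0)/2-2}$ of them.
\end{proof}

\appendix
\section{Some technical results}
The first lemma uses the notation of Section \ref{S4}.

\begin{lemma}\label{num}
The sequence $(d_k)_{k\ge2}$ is nondecreasing, and \eqref{sums} holds.
\end{lemma}
\begin{proof}
Let $b(x):=c_\al E[(x+U)^{\al-1}]$. For $x>1$, the Cauchy--Schwarz inequality gives $b'^2\le\frac{1-\al}{2-\al}bb''\le\frac12bb''$. So $1/b$ is concave on $[1,\infty)$. Together with log-convexity, this shows that
$$d_k=\frac{b_k}{b_{k-1}}\Big(\frac1{b_k}-\frac1{b_{k-1}}\Big)^{-1}$$
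is nondecreasing.

By Jensen's inequality, $c_\al k^{\al-1}\le b_k\le c_\al\big(E[(k+U)^{-1}]\big)^{1-\al}$. Since $U$ is symmetric, $|U|\le1$ and $E[U^2]=1/6$, we have for $k\ge2$
$$kE[(k+U)^{-1}]\le1+\frac1{6(k^2-1)}\le1+\frac1{4k^2}\le(1-k^{-2})^{-1/4}.$$
Also $\sum_{l\ge k}b_l^2\ge c_\al^2k^{2\al-1}/(1-2\al)$. Hence $n_k^{-2}\le(1-2\al)^2/(k^2-1)$, and
\begin{equation}\label{tab}
\sum_{k\ge k_0}n_k^{-2}\le(1-2\al)^2\,\frac{2k_0-1}{2k_0(k_0-1)}.
\end{equation}
By the definition of $k_0$,
$$2<(k_0+1)^{1+\al}-k_0^{1+\al}\le(1+\al)(k_0+\tfrac12)^\al.$$
The right-hand side increases in $\al$ and in $k_0$, which gives the following bounds.
$$\begin{array}{c|ccccccc}
k_0&2&3&4&5&6,7&8,\dots,18&\ge19\\\hline
\al>&0.39&0.32&0.29&0.26&0.23&0.18&0\\
\text{\eqref{tab} is at most}&0.037&0.054&0.052&0.052&0.054&0.055&0.055
\end{array}$$
All entries of the last row are below $1/18$.

By log-convexity, $\rho_k\le\rho_{k_0}\le\big(k_0E[(k_0-1+U)^{-1}]\big)^{1-\al}$ for $k\geq k_0$. This is at most $(4\log2)^{0.61}<1.9$ if $k_0=2$, at most $(51/32)^{0.68}<1.4$ if $k_0=3$, and at most $37/27<1.4$ if $k_0\ge4$. The second inequality in \eqref{sums} follows, since $6.51\cdot0.037<1/4$ and $4.36/18<1/4$.
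\end{proof}

The next lemma is a form of first-order sigma-delta rounding.

\begin{lemma}\label{round}
For $\eta,\ep\in(0,1)$ there is $\delta\in(0,1)$ such that the following holds for large $N$. Let $x\in\{-1,1\}^N$ and $y\in[-1,1]^N$ satisfy $\|x-y\|_\infty\le\delta$. Then there is $\tilde x\in\{-1,1\}^N$ which differs from $x$ in at most $\eta N$ places and satisfies $|(J\tilde x)_n-(Jy)_n|\le\ep$ for all but $\eta N$ indices.
\end{lemma}
\begin{proof}
Choose $L$ with $4b_{L+1}\le\ep/3$, and put $\delta:=\min\{\eta,\ep\}/(3L)$. Write $X_n:=\sum_{i\le n}(\tilde x_i-y_i)$. Set $\tilde x_n:=x_n$, unless this would give $|X_n|>2$, in which case we flip the sign.

The difference $x_n-y_n$ is zero or has the sign of $x_n$. So a flip leaves $|X_n|\le\delta$. Thus $|X_n|\le2$ always, and there are at most $\delta N$ flips. If none of the last $L$ steps up to $n$ is a flip, then \eqref{abel} gives
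$$|(B(\tilde x-y))_n|\le b_1L\delta+4b_{L+1}\le2\ep/3.$$
Lemma \ref{loc}(2) allows us to replace $B$ by $J$, with an extra error $\ep/3$, for all but a bounded number of indices.
\end{proof}

The last lemma is the usual martingale argument for quantitative differentiation of a Lipschitz function.

\begin{lemma}\label{flat}
Given $\eta$, $Q$ and $\ell_0$, there are a finite set $\Ls$ of integers not smaller than $\ell_0$, and an integer $M_0$, with the following property. If $M_0$ divides $M$ and $x\in\{-1,1\}^M$, then for some $\ell\in\Ls$ the non-flat blocks of length $\ell$ cover at most $\eta M$ indices.
\end{lemma}
\begin{proof}
Fix an integer $p\ge\max\{\ell_0,\,5Q(Q+2),\,(2Q+1)/\eta\}$. Put $\Ls:=\{p^{2j+1}:0\le j<p^4\}$ and $M_0:=p^{2p^4}$. Let $x^{(j)}$ be the average of $x$ over blocks of length $p^{2j}$. The differences $x^{(j)}-x^{(j+1)}$ are orthogonal, and their squared norms add up to at most $M$. So $\|x^{(j)}-x^{(j+1)}\|_1\le M/p^2$ for some $j<p^4$. Take $\ell:=p^{2j+1}$.

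The window of a block $I$ is the union of $I$ and the $Q$ blocks before it. For all but a fraction $Q/p$ of the blocks, the window lies in one block of length $p\ell$, so that $x^{(j+1)}$ equals a constant $\mu$ on it. For all but a further fraction $(Q+1)/p$, the sum of $|x^{(j)}-\mu|$ over the window is at most $\ell/p$.

For the remaining blocks, $|\sum_{i\in I'}(x_i-\mu)|\le5\ell/p$ for every interval $I'$ in the window. In particular, $|m_I-\mu|\le5/p$. Hence
$$\Big|\sum_{i\in I'}(x_i-m_I)\Big|\le\frac{5(Q+2)\ell}p\le\frac\ell Q,$$
and $I$ is flat.
\end{proof}

\end{document}
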